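# The generalized Mehta–Wang determinant is a sum of Vandermonde determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishikawa, Tagawa and Zeng evaluated a generalization of the Mehta–Wang determinant as an Askey–Wilson polynomial. We give a one-page proof. Each column of the matrix is a combination of two adjacent columns of a Hankel matrix. The determinant therefore splits into $n+1$ Vandermonde-type determinants, and these are the $n+1$ terms of the ${}_4\phi_3$ series. The same splitting proves their more general formula for arbitrary rows.

## 1. The theorem and its earlier proofs

For $m\in\mathbb Z$, define $(z)_m=(z;q)_m$ by $(z)_0=1$ and $(z)_{m+1}=(1-zq^m)(z)_m$. Then $(z)_{m+l}=(z)_m(zq^m)_l$ for all integers $m,l$. We write $(z_1,\dots,z_p)_m=(z_1)_m\cdots(z_p)_m$ and $\imath=\sqrt{-1}$. The terminating ${}_4\phi_3$ series and the Askey–Wilson polynomials are defined by

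$$
{}_4\phi_3\!\left({q^{-n},z_1,z_2,z_3\atop y_1,y_2,y_3};q,q\right)=\sum_{k=0}^n\frac{(q^{-n},z_1,z_2,z_3)_k}{(q,y_1,y_2,y_3)_k}\,q^k,
$$

$$
p_n(\cos\theta;\alpha,\beta,\gamma,\delta;q)=\frac{(\alpha\beta,\alpha\gamma,\alpha\delta)_n}{\alpha^n}\,
{}_4\phi_3\!\left({q^{-n},\alpha\beta\gamma\delta q^{n-1},\alpha e^{\imath\theta},\alpha e^{-\imath\theta}\atop \alpha\beta,\alpha\gamma,\alpha\delta};q,q\right).
$$

We treat $a,b,c,q$ as indeterminates. The identities below then hold for all numerical values at which both sides are defined.

**Theorem 1** (Ishikawa–Tagawa–Zeng [3, Theorem 1.1]). *Let $n\ge1$ and $r$ be integers, and let*

$$
D=\det\left((q^i-cq^j)\frac{(aq)_{i+j+r}}{(abq^2)_{i+j+r}}\right)_{0\le i,j<n}.
$$

*Put $s=a^{1/2}c^{1/2}q^{(r+1)/2}$ and $t=b^{1/2}$. Then*

$$
\begin{aligned}
D={}&(-1)^na^{\frac{n(n-3)}2}q^{\frac{n(n+1)(2n-5)}6+\frac{n(n-3)r}2}(abcq^{r+1};q^2)_n\prod_{k=1}^n\frac{(q)_{k-1}(aq)_{k+r}(bq)_{k-2}}{(abq^2)_{k+n+r-2}}\\
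&\times{}_4\phi_3\!\left({q^{-n},\,s,\,-s,\,abq^{n+r}\atop aq^{r+1},\,st,\,-st};q,q\right),
\end{aligned}\tag{1}
$$

*and equivalently*

$$
\begin{aligned}
D={}&(-\imath)^na^{\frac{n(n-2)}2}c^{\frac n2}q^{\frac{n(n-2)(2n+1)}6+\frac{n(n-2)r}2}\prod_{k=1}^n\frac{(q)_{k-1}(aq)_{k+r-1}(bq)_{k-2}}{(abq^2)_{k+n+r-2}}\\
&\times p_n(0;\imath s,-\imath s/c,\imath t,-\imath t;q).
\end{aligned}\tag{2}
$$

Special and limiting cases include Mehta and Wang's evaluation of $\det((a+j-i)\Gamma(b+i+j))$ [5] and Nishizawa's $q$-analogue [6].

### Earlier proofs

I know of three.

1. The original proof [3, §§2–3] first treats arbitrary rows. It uses two residue identities, four auxiliary triangular matrices, the $q$-binomial theorem, the Cauchy–Binet formula and two inductions.
2. Guo, Ishikawa, Tagawa and Zeng [1, §§2–3] gave a shorter proof. They derive a quadratic relation for basic hypergeometric series from a polynomial identity in seven variables. They use it to verify a more general determinant formula by induction with the Desnanot–Jacobi identity, and then specialize.
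3. The same paper [1, §4] reduces that more general formula to a Gram determinant. This is evaluated using the Askey–Wilson integral, the orthogonality of the Askey–Wilson polynomials, and a quoted Hankel determinant evaluation.

### What is new

The theorem is known, and the contribution is the direct proof in Section 2. It identifies each term of the series in (1) with a single minor that factors. It uses no summation or transformation formula, contiguous or quadratic relation, integral, orthogonality, or induction on the determinant. It quotes no determinant evaluation, and it produces the answer without needing it in advance.

Section 3 is not needed for Theorem 1. It shows that the same argument gives the stronger statements from which [3] and [1] deduce the theorem.

The ingredients have precedents. Operations on adjacent columns are used in [1, Proposition 4.3] to remove the last row of the Gram determinant, and the idea of evaluating such Gram determinants directly is Wilson's [7]. The product formula for our minors is known [2]. Formula (5) below is a special case of Krattenthaler's lemma [4, Lemma 3], and we include its short proof.

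## 2. Proof of Theorem 1

Put

$$
A=aq^{r+1},\qquad B=Ab,\qquad \mu_m=\frac{(aq)_{m+r}}{(abq^2)_{m+r}},\qquad h_m=\frac{(aq)_{m+r}}{(abq^2)_{m+r-1}}.
$$

Thus $h_m=(1-Bq^m)\mu_m$ and $h_{m+1}=(1-Aq^m)\mu_m$.

### Step 1. Split the columns

In the identity

$$
(A-B)\,y\,(x-cy)=(1-Acy^2)(1-Bxy)-(1-Bcy^2)(1-Axy),
$$

set $x=q^i$, $y=q^j$ and multiply by $\mu_{i+j}$. This gives

$$
(A-B)q^j\cdot(q^i-cq^j)\mu_{i+j}=(1-Acq^{2j})\,h_{i+j}-(1-Bcq^{2j})\,h_{i+j+1}.\tag{3}
$$

The two coefficients on the right do not depend on $i$. Expand the determinant of (3) by linearity in each column. If we choose the second term in column $j$ and the first term in column $j+1$, these two columns are proportional and the contribution is zero. Each remaining choice takes the first term in the columns $j<k$ and the second in the columns $j\ge k$, for some $k\in\{0,\dots,n\}$. Hence

$$
(A-B)^nq^{\binom n2}D=\sum_{k=0}^n(-1)^{n-k}(Ac;q^2)_k\,(Bcq^{2k};q^2)_{n-k}\,H_k,\tag{4}
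$$

where $H_k$ is the determinant of $(h_{i+j})_{0\le i<n,\ 0\le j\le n}$ with column $k$ deleted.

### Step 2. Each $H_k$ is a Vandermonde product

Let $P_{m,i}(x)=(Ax)_i(Bq^ix)_{m-i}$ for $0\le i\le m$. This is a polynomial of degree $m$. Let $V(x_0,\dots,x_{n-1})=\prod_{i<j}(x_i-x_j)$. Then

$$
\det\bigl(P_{n-1,i}(x_j)\bigr)_{0\le i,j<n}=K_n\,V(x_0,\dots,x_{n-1}),\qquad K_n=A^{\binom n2}q^{\binom n3}\prod_{j=0}^{n-1}(b)_j.\tag{5}
$$

Indeed, the determinant is alternating and has degree less than $n$ in each $x_j$, so it is a constant multiple of $V$. At $x_j=q^{-j}/A$ the matrix is triangular, with diagonal entries $(q^{-j})_j(b)_{n-1-j}$. At the same point, $\prod_{i=0}^{j-1}(x_i-x_j)=A^{-j}q^{-\binom j2}(q^{-j})_j$ for each $j$. Dividing gives $K_n$.

By the definition of $h_m$,

$$
h_{i+j}=w_j\,P_{n-1,i}(q^j),\qquad\text{where}\quad w_j=\frac{(aq)_{j+r}}{(abq^2)_{j+n+r-2}}.
$$

So (5) gives, with a hat marking an omitted term,

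$$
H_k=K_n\;w_0\cdots\widehat{w_k}\cdots w_n\;V(1,q,\dots,\widehat{q^k},\dots,q^n).\tag{6}
$$

### Step 3. Read off the series

Since $V(q,\dots,q^n)=q^{\binom{n+1}3}\prod_{k=1}^n(q)_{k-1}$, we have

$$
H_0=A^{\binom n2}q^{\binom n3+\binom{n+1}3}\prod_{k=1}^n(q)_{k-1}(b)_{k-1}w_k.\tag{7}
$$

Passing from $H_k$ to $H_{k+1}$ in (6) replaces $w_{k+1}$ by $w_k$ and $q^{k+1}$ by $q^k$. The resulting products telescope:

$$
\begin{aligned}
\frac{H_{k+1}}{H_k}
&=\frac{w_k}{w_{k+1}}\cdot\prod_{j=0}^{k-1}\frac{q^j-q^k}{q^j-q^{k+1}}\cdot\prod_{j=k+2}^n\frac{q^k-q^j}{q^{k+1}-q^j}\\
&=\frac{1-Bq^{n-1+k}}{1-Aq^k}\cdot\frac{1-q}{1-q^{k+1}}\cdot\frac{-q\,(1-q^{k-n})}{1-q}.
\end{aligned}
$$

Therefore

$$
H_k=(-q)^k\,\frac{(q^{-n},Bq^{n-1})_k}{(q,A)_k}\,H_0.\tag{8}
$$

Substitute (7) and (8) into (4). Using $A-B=A(1-b)$ and $(b)_{k-1}=(1-b)(bq)_{k-2}$, we obtain

$$
\begin{aligned}
D={}&(-1)^nA^{\frac{n(n-3)}2}q^{2\binom n3}(Bc;q^2)_n\prod_{k=1}^n(q)_{k-1}(bq)_{k-2}w_k\\
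&\times\sum_{k=0}^n\frac{(q^{-n},Bq^{n-1})_k\,(Ac;q^2)_k}{(q,A)_k\,(Bc;q^2)_k}\,q^k.
\end{aligned}
$$

This is (1), because $(Ac;q^2)_k=(s,-s)_k$, $(Bc;q^2)_k=(st,-st)_k$, and $\frac{n(n-3)}2+2\binom n3=\frac{n(n+1)(2n-5)}6$.

Finally, by definition, the polynomial $p_n$ in (2) equals $(\imath s)^{-n}(A)_n(Bc;q^2)_n$ times the ${}_4\phi_3$ in (1). Since $\prod_{k=1}^n(aq)_{k+r}=(A)_n\prod_{k=1}^n(aq)_{k+r-1}$, formula (2) follows. ∎

## 3. The two stronger statements

### Arbitrary rows

Take $r=0$, so that $A=aq$ and $B=abq$. For variables $x_1,\dots,x_n$ and $0\le\nu\le n$, define

$$
R_{n,\nu}(A)=\sum\ \prod_{l=1}^{n-\nu}q^{i_l-1}\bigl(1-Ax_{i_l}q^{\nu+l-i_l}\bigr)\prod_{l=1}^{\nu}\bigl(1-Abx_{j_l}q^{\nu-1+j_l-l}\bigr).
$$

The sum runs over all pairs of complementary subsets $\{i_1<\dots<i_{n-\nu}\}$ and $\{j_1<\dots<j_\nu\}$ of $\{1,\dots,n\}$. Set $R_{n,\nu}=0$ for other $\nu$.

**Theorem 2** ([3, Theorem 2.1]). *Let $k_1,\dots,k_n$ be positive integers, and put $x_i=q^{k_i-1}$. Then*

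$$
\begin{aligned}
&\det\left((q^{k_i-1}-cq^{j-1})\frac{(aq)_{k_i+j-2}}{(abq^2)_{k_i+j-2}}\right)_{1\le i,j\le n}\\
&\quad=a^{\frac{n(n-3)}2}q^{\frac{n(n+1)(n-4)}6}\,V(x_1,\dots,x_n)\prod_{i=1}^n\frac{(aq)_{k_i-1}(bq)_{i-2}}{(abq^2)_{k_i+n-2}}\\
&\qquad\times\sum_{\nu=0}^n(-1)^{n-\nu}(acq;q^2)_\nu\,(abcq^{2\nu+1};q^2)_{n-\nu}\,R_{n,\nu}(aq).
\end{aligned}
$$

*Proof.* Step 1 applies to any choice of rows. For $0\le j\le n$ we have

$$
h_{k_i-1+j}=W_i\,P_{n,j}(x_i),\qquad\text{where}\quad W_i=\frac{(aq)_{k_i-1}}{(abq^2)_{k_i+n-2}}.
$$

So (4) holds for the present determinant with $H_\nu$ replaced by $W_1\cdots W_n\,G_\nu$. Here $G_\nu$ is the determinant of $(P_{n,j}(x_i))_{1\le i\le n,\ 0\le j\le n}$ with column $\nu$ deleted. Since

$$
\frac{K_n}{(A-B)^nq^{\binom n2}}=a^{\frac{n(n-3)}2}q^{\frac{n(n+1)(n-4)}6}\prod_{i=1}^n(bq)_{i-2},
$$

it remains to show that

$$
G_\nu=K_n\,V(x_1,\dots,x_n)\,R_{n,\nu}(A).\tag{9}
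$$

Apply (5) in size $n+1$ at the points $x,x_1,\dots,x_n$, and expand along the column containing $x$. This gives

$$
\sum_{\nu=0}^n(-1)^\nu G_\nu P_{n,\nu}(x)=K_nV(x_1,\dots,x_n)\cdot A^nq^{\binom n2}(b)_n\prod_{i=1}^n(x-x_i).
$$

The $P_{n,\nu}$ are linearly independent because $K_{n+1}\ne0$. Hence (9) follows once we prove

$$
F_n(A):=\sum_{\nu=0}^n(-1)^\nu R_{n,\nu}(A)P_{n,\nu}(x)=A^nq^{\binom n2}(b)_n\prod_{i=1}^n(x-x_i).\tag{10}
$$

This is clear for $n=0$. For $n\ge1$, separating the cases $i_{n-\nu}=n$ and $j_\nu=n$ in the definition of $R_{n,\nu}$ gives, as in [3],

$$
R_{n,\nu}(A)=q^{n-1}(1-Ax_n)R_{n-1,\nu}(A)+(1-Bq^{n-1}x_n)R_{n-1,\nu-1}(Aq).
$$

Insert this into $F_n(A)$. In the first term use $P_{n,\nu}(x)=(1-Bq^{n-1}x)P_{n-1,\nu}(x)$. In the second use $P_{n,\nu}(x)=(1-Ax)\,\bigl[P_{n-1,\nu-1}(x)\bigr]_{A\to Aq}$, where $b$ is held fixed. We get

$$
F_n(A)=q^{n-1}(1-Ax_n)(1-Bq^{n-1}x)F_{n-1}(A)-(1-Bq^{n-1}x_n)(1-Ax)F_{n-1}(Aq).
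$$

By induction, $F_{n-1}(Aq)=q^{n-1}F_{n-1}(A)$. Therefore

$$
F_n(A)=q^{n-1}A(1-bq^{n-1})(x-x_n)F_{n-1}(A),
$$

which proves (10). ∎

### General Askey–Wilson polynomials

The expansion in Step 1 does not use the particular form of the two coefficients in (3). Combined with (8), it gives, for arbitrary $u_j$ and $v_j$,

$$
\det(v_jh_{i+j+1}-u_jh_{i+j})_{0\le i,j<n}=H_0\sum_{k=0}^n\frac{(q^{-n},Bq^{n-1})_k}{(q,A)_k}\,q^k\,u_0\cdots u_{k-1}\,v_k\cdots v_{n-1}.
$$

Take $r=0$, $A=\alpha\beta$, $b=\gamma\delta$, and

$$
u_j=1-2\alpha xq^j+\alpha^2q^{2j},\qquad v_j=(1-\alpha\gamma q^j)(1-\alpha\delta q^j).
$$

By the definition of $p_n$, the right side becomes

$$
\frac{\alpha^nH_0}{(\alpha\beta)_n}\,p_n(x;\alpha,\beta,\gamma,\delta;q),
$$

with $H_0$ given by (7). After dividing each entry by $1-B$, this is [1, Theorem 3.1] with the first two parameters interchanged. (The Askey–Wilson polynomials are symmetric in their parameters.)

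## References

[1] V. J. W. Guo, M. Ishikawa, H. Tagawa and J. Zeng, *A quadratic formula for basic hypergeometric series related to Askey–Wilson polynomials*, Proc. Amer. Math. Soc. 143 (2015), 2003–2015; arXiv:1212.1887.

[2] M. Ishikawa, H. Tagawa and J. Zeng, *A q-analogue of Catalan Hankel determinants*, RIMS Kôkyûroku Bessatsu B11 (2009), 19–41.

[3] M. Ishikawa, H. Tagawa and J. Zeng, *A generalization of the Mehta–Wang determinant and Askey–Wilson polynomials*, arXiv:1210.5305 (2012).

[4] C. Krattenthaler, *Advanced determinant calculus*, Sém. Lothar. Combin. 42 (1999), Art. B42q; arXiv:math/9902004.

[5] M. L. Mehta and R. Wang, *Calculation of a certain determinant*, Comm. Math. Phys. 214 (2000), 227–232.

[6] M. Nishizawa, *Evaluation of a certain q-determinant*, Linear Algebra Appl. 342 (2002), 107–115.

[7] J. A. Wilson, *Orthogonal functions from Gram determinants*, SIAM J. Math. Anal. 22 (1991), 1147–1155.
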